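# A short proof that thick category 𝒪 is extension full

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Mazorchuk proved that the thick category $\mathcal O$ of a complex semisimple Lie algebra is extension full in the category of all modules. We give a short proof that uses only the Poincaré–Birkhoff–Witt theorem, Lie's theorem and the basic properties of Yoneda extensions. The proof works for any finite-dimensional complex Lie algebra, with any solvable subalgebra in place of the Borel subalgebra. Solvability is also necessary.

## 1. Introduction

All Lie algebras are finite-dimensional over $\mathbb C$. We write $\mathfrak g\text{-Mod}$ for the category of all $\mathfrak g$-modules and $\mathfrak g\text{-mod}$ for the finitely generated ones. Given a subalgebra $\mathfrak s\subseteq\mathfrak g$, a module is *locally $\mathfrak s$-finite* if it is a sum of finite-dimensional $\mathfrak s$-submodules.

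Call a nonempty full subcategory of $\mathfrak g\text{-Mod}$ *closed* if it is closed under isomorphisms, submodules, quotients and finite direct sums. A closed subcategory is abelian, so it has Yoneda Ext groups. An inclusion $\mathcal B\subseteq\mathcal A$ of closed subcategories induces homomorphisms
$$\varphi^d:\operatorname{Ext}^d_{\mathcal B}(M,N)\longrightarrow \operatorname{Ext}^d_{\mathcal A}(M,N)\qquad (M,N\in\mathcal B,\ d\ge 0).$$
We say that $\mathcal B$ is *extension full* in $\mathcal A$ if all these maps are bijective.

For $\mathfrak g$ semisimple, with Cartan and Borel subalgebras $\mathfrak h\subseteq\mathfrak b$, the following categories are considered in [CM1].

* $\mathcal W^\infty$ consists of the finitely generated, locally $\mathfrak h$-finite modules.
* *Thick category* $\mathcal O$, written $\mathcal O^\infty$, consists of the finitely generated, locally $\mathfrak b$-finite modules.
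* On a locally $\mathfrak h$-finite module, the *nilpotent part* of $h\in\mathfrak h$ is the operator equal to $h-\lambda(h)$ on the generalized weight space of weight $\lambda$. These operators define an action of $S(\mathfrak h)$. Let $I\subseteq S(\mathfrak h)$ be an ideal containing a power of $\mathfrak hS(\mathfrak h)$. Then $\mathcal W^I$ consists of the modules in $\mathcal W^\infty$ on which this action factors through $S(\mathfrak h)/I$, and $\mathcal O^I=\mathcal W^I\cap\mathcal O^\infty$.

For $I=\mathfrak hS(\mathfrak h)$, the category $\mathcal O^I$ is the usual category $\mathcal O$.

**Theorem A** (Coulembier–Mazorchuk [CM1, Theorems 16 and 9]). *Let $\mathfrak g$ be semisimple.*

1. *$\mathcal O^\infty$ and $\mathcal W^\infty$ are extension full in $\mathfrak g\text{-mod}$ and in $\mathfrak g\text{-Mod}$.*
2. *$\mathcal O^\infty$ is extension full in $\mathcal W^\infty$, and $\mathcal O^I$ is extension full in $\mathcal W^I$ for every $I$.*

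### Previous work

Part 2 for the usual category $\mathcal O$ was stated by Delorme [De]. The only proof of the whole theorem that I know is the one in [CM1]. It passes through twelve auxiliary statements, in three stages.

1. The projectives of $\mathcal O^I$ are constructed using central characters, and are shown to be acyclic in $\mathcal W^I$ by weight estimates on resolutions.
2. A direct limit of Ext groups gives the result for $\mathcal O^\infty\subseteq\mathcal W^\infty$.
3. The inclusion $\mathcal W^\infty\subseteq\mathfrak g\text{-mod}$ is treated using truncated Koszul resolutions and a limit form of Frobenius reciprocity.

Related extension fullness theorems were later proved for Gelfand–Zeitlin and Whittaker modules [CM2], for an infinite limit of categories $\mathcal O$ [CP], and for parabolic category $\mathcal O$ of Lie superalgebras [LNW]. The paper [CM1] also contains results on projective dimensions and the weak Alexandru conjecture, which we do not revisit.

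### What is new

We obtain every case of Theorem A from one direct argument, which proves a more general statement. Write $\operatorname{Ind}Y=U(\mathfrak g)\otimes_{U(\mathfrak s)}Y$.

**Theorem B.** *Let $\mathfrak g$ be any Lie algebra and $\mathfrak s$ a solvable subalgebra. Let $\mathcal A\subseteq\mathfrak g\text{-Mod}$ be a closed subcategory such that*

$(*)$ *$\operatorname{Ind}Y\in\mathcal A$ whenever $Y$ is a finitely generated $\mathfrak s$-submodule of an object of $\mathcal A$.*

*Then the subcategory $\mathcal B$ of finitely generated, locally $\mathfrak s$-finite modules in $\mathcal A$ is extension full in $\mathcal A$.*

The proof operates on a single exact sequence. We restrict it to $\mathfrak s$, take a finitely generated subcomplex, pass to a finite-dimensional quotient, and induce back to $\mathfrak g$. No projective or injective objects, central characters, weight estimates, finite length arguments or limits are needed. To my knowledge, both this proof and the generality of Theorem B are new.

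The two lemmas we use are known, and we prove both in full. Lemma 1 is the usual effaceability argument of homological algebra; compare [Oo]. Lemma 2 is a form of a theorem of Donkin [Do] and Dahlberg [Da]; see also [Fe]. Our proof of it is a version of the normal element argument for the Artin–Rees property [MR, §4.2]. The case $\mathfrak g=\mathfrak s$, $\mathcal A=\mathfrak g\text{-Mod}$ of Theorem B and its converse go back in essence to Koszul [Ko]; see also [Ho]. Reduction to a subalgebra by induction and restriction is already used in [CM1, CM2].

## 2. Standard facts

**Enveloping algebras.** By the PBW theorem, $U(\mathfrak g)$ and $U(\mathfrak s)$ are noetherian, and $U(\mathfrak g)$ is a free right $U(\mathfrak s)$-module. Hence $\mathfrak g\text{-mod}$ and the category $\mathcal B$ of Theorem B are closed, and $\operatorname{Ind}$ is exact.

The adjoint action on an enveloping algebra is locally finite, since it preserves the degree filtration. For an $\mathfrak s$-module $Y$, the natural surjection
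$$U(\mathfrak g)_{\mathrm{ad}}\otimes_{\mathbb C}Y\longrightarrow\operatorname{Ind}Y \tag{1}$$
is $\mathfrak s$-linear, because $xu\otimes y=[x,u]\otimes y+u\otimes xy$ in $\operatorname{Ind}Y$ for $x\in\mathfrak s$. In particular, if $Y$ is finite-dimensional, then $\operatorname{Ind}Y$ is finitely generated and locally $\mathfrak s$-finite.

**Lie's theorem.** A nonzero locally finite module over a solvable Lie algebra contains a common eigenvector.

**Yoneda extensions** [Mi, Chapter VII]. For $d\ge1$, an element of $\operatorname{Ext}^d(M,N)$ is the class $[X_\bullet]$ of an exact sequence
$$X_\bullet:\quad 0\to X_0\xrightarrow{\partial}X_1\xrightarrow{\partial}\cdots\xrightarrow{\partial}X_d\xrightarrow{\partial}X_{d+1}\to0,\qquad X_0=N,\quad X_{d+1}=M. \tag{2}$$
The groups $\operatorname{Ext}^d$ are bifunctors and fit into the usual long exact sequences, compatibly with the maps $\varphi^d$. We also use two elementary rules.

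* **(Y1)** If a chain map $X'_\bullet\to X_\bullet$ between such sequences has components $a$ in degree $0$ and $p$ in degree $d+1$, then $p^*[X_\bullet]=a_*[X'_\bullet]$.
* **(Y2)** The pullback of $[X_\bullet]$ along its own last map $X_d\to X_{d+1}$ is zero. Indeed, the last map of the pulled-back sequence splits.

## 3. Two lemmas

**Lemma 1.** *Let $\mathcal B\subseteq\mathcal A$ be closed subcategories. Suppose that for all $M,N\in\mathcal B$, $d\ge1$ and $\xi\in\operatorname{Ext}^d_{\mathcal A}(M,N)$, there is a surjection $p:P\to M$ with $P\in\mathcal B$ and $p^*\xi=0$. Then $\mathcal B$ is extension full in $\mathcal A$.*

*Proof.* We use induction on $d$. The maps $\varphi^0$ are bijective because $\mathcal B$ is full. Let $d\ge1$ and let $p:P\to M$ be a surjection in $\mathcal B$. In either category, the long exact sequence gives
$$\ker\bigl(\operatorname{Ext}^d(M,N)\xrightarrow{p^*}\operatorname{Ext}^d(P,N)\bigr)\cong\operatorname{coker}\bigl(\operatorname{Ext}^{d-1}(P,N)\to\operatorname{Ext}^{d-1}(\ker p,N)\bigr).$$
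By induction, $\varphi^d$ therefore maps the kernel of $p^*$ for $\mathcal B$ bijectively onto the kernel of $p^*$ for $\mathcal A$.

Every element of $\operatorname{Ext}^d_{\mathcal B}(M,N)$ lies in such a kernel by (Y2), so $\varphi^d$ is injective. Every element of $\operatorname{Ext}^d_{\mathcal A}(M,N)$ lies in such a kernel by hypothesis, so $\varphi^d$ is surjective. ∎

A submodule is *essential* if it has nonzero intersection with every nonzero submodule.

**Lemma 2.** *Let $\mathfrak s$ be solvable. If a finitely generated $\mathfrak s$-module $E$ has a finite-dimensional essential submodule $V$, then $E$ is finite-dimensional.*

*Proof.* Suppose not. Since $U=U(\mathfrak s)$ is noetherian, among the infinite-dimensional submodules of $E$ containing $V$ there is one whose annihilator $J$ is maximal. Replace $E$ by this submodule. It is still finitely generated, and $V$ is still essential in it.

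The algebra $U/\operatorname{Ann}V$ is finite-dimensional. The algebra $U/J$ is not, because $E$ is finitely generated over it. So $(\operatorname{Ann}V)/J\ne0$. Lie's theorem, applied to the adjoint action on this space, gives $z\in(\operatorname{Ann}V)\setminus J$ and $\lambda\in\mathfrak s^*$ with $[x,z]-\lambda(x)z\in J$ for all $x\in\mathfrak s$. As operators on $E$, we then have
$$xz^n=z^n\bigl(x+n\lambda(x)\bigr)\qquad(x\in\mathfrak s,\ n\ge1).$$
Hence $\ker z^n$ and $z^nE$ are submodules of $E$.

Since $E$ is noetherian, $\ker z^n=\ker z^{n+1}$ for some $n\geq 1$. Equivalently, $z^nE\cap\ker z=0$. But $\ker z$ contains the essential submodule $V$, so $z^nE=0$.

The submodule $\ker z$ contains $V$ and is annihilated by both $J$ and $z$. By the maximality of $J$, it is finite-dimensional. Thus $\dim E=\dim\ker z^n\le n\dim\ker z<\infty$, a contradiction. ∎

## 4. Proof of Theorem B

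Let $M,N\in\mathcal B$ and $d\ge 1$. Let $\xi\in\operatorname{Ext}^d_{\mathcal A}(M,N)$ be represented by a sequence $X_\bullet$ as in (2). We construct the surjection required by Lemma 1.

**Step 1: a finitely generated subcomplex.** Since $M\in\mathcal B$, there is a finite-dimensional $\mathfrak s$-submodule $Y_{d+1}\subseteq M$ that generates $M$ over $\mathfrak g$. For $i=d,d-1,\dots,0$, choose a finitely generated $\mathfrak s$-submodule $Y_i\subseteq X_i$ with
$$\partial Y_i=Y_{i+1}\cap\ker\partial.$$
This is possible because the right side lies in $\partial X_i$ and is finitely generated, as $U(\mathfrak s)$ is noetherian.

We obtain an exact complex $Y_\bullet\subseteq X_\bullet$ of finitely generated $\mathfrak s$-modules. Its term $Y_0$ is finite-dimensional, because $N$ is locally $\mathfrak s$-finite.

**Step 2: a finite-dimensional quotient.** Among the exact $\mathfrak s$-subcomplexes $K_\bullet\subseteq Y_\bullet$ with $K_0=K_{d+1}=0$, choose a maximal one. It exists because $\bigoplus_iY_i$ is noetherian. The quotient $Z_\bullet=Y_\bullet/K_\bullet$ is exact and has the same finite-dimensional end terms as $Y_\bullet$. We claim that all its terms are finite-dimensional.

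Let $1\le i\le d-1$, and let $L\subseteq Z_i$ be a submodule with $L\cap\partial Z_{i-1}=0$. Then $\partial$ is injective on $L$, so $0\to L\to\partial L\to0$ is an exact subcomplex of $Z_\bullet$, in degrees $i$ and $i+1$. Its preimage in $Y_\bullet$ is an extension of two exact complexes, hence exact, and it vanishes in degrees $0$ and $d+1$. The maximality of $K_\bullet$ forces $L=0$.

Thus $\partial Z_{i-1}$ is essential in $Z_i$ for $1\le i\le d-1$. Starting from $Z_0$, Lemma 2 shows in turn that $Z_1,\dots,Z_{d-1}$ are finite-dimensional. So is $Z_d$, by the exactness of $Z_{d-1}\to Z_d\to Z_{d+1}$.

**Step 3: inducing to $\mathfrak g$.** The quotient map and the action map $u\otimes y\mapsto uy$ give chain maps between exact sequences of $\mathfrak g$-modules:
$$\operatorname{Ind}Z_\bullet\longleftarrow\operatorname{Ind}Y_\bullet\longrightarrow X_\bullet.$$
All terms lie in $\mathcal A$, by $(*)$ and closure under quotients. The left map is the identity on the end terms. Denote the end components of the right map by $a:\operatorname{Ind}Y_0\to N$ and $p:\operatorname{Ind}Y_{d+1}\to M$. The map $p$ is surjective by the choice of $Y_{d+1}$. By (Y1),
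$$p^*\xi=a_*[\operatorname{Ind}Y_\bullet]=a_*[\operatorname{Ind}Z_\bullet].$$
Let $q:\operatorname{Ind}Z_d\to\operatorname{Ind}Z_{d+1}=\operatorname{Ind}Y_{d+1}$ be the last map of $\operatorname{Ind}Z_\bullet$. By (Y2),
$$(pq)^*\xi=a_*\,q^*[\operatorname{Ind}Z_\bullet]=0.$$
The map $pq:\operatorname{Ind}Z_d\to M$ is surjective. Since $Z_d$ is finite-dimensional, (1) shows that $\operatorname{Ind}Z_d\in\mathcal B$. Lemma 1 completes the proof. ∎

## 5. Proof of Theorem A

The categories $\mathfrak g\text{-Mod}$ and $\mathfrak g\text{-mod}$ are closed. Both satisfy $(*)$, since $\operatorname{Ind}$ preserves finite generation. Theorem B with $\mathfrak s=\mathfrak b$ and with $\mathfrak s=\mathfrak h$ gives part 1.

For part 2, take $\mathfrak s=\mathfrak b$ and let $\mathcal A$ be $\mathcal W^\infty$ or $\mathcal W^I$. These categories are closed, and $\mathcal B$ is $\mathcal O^\infty$ or $\mathcal O^I$, respectively. It remains to check $(*)$.

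Let $Y$ be a finitely generated $\mathfrak b$-submodule of an object of $\mathcal A$. Since $\mathfrak h$ acts diagonalizably on $U(\mathfrak g)_{\mathrm{ad}}$, the module $U(\mathfrak g)_{\mathrm{ad}}\otimes Y$ is locally $\mathfrak h$-finite, and the nilpotent part of each $h\in\mathfrak h$ acts through the factor $Y$ alone. By (1), the finitely generated $\mathfrak g$-module $\operatorname{Ind}Y$ therefore lies in $\mathcal A$. ∎

## 6. Complements

Nothing in this section is needed for the proofs above.

**Why one restricts to $\mathfrak b$.** Step 2 cannot be carried out in the same way over $\mathfrak g$, because $\mathcal O^\infty$ is not closed under finitely generated essential extensions. For example, let $\mathfrak{sl}_2$ act on $\mathbb C[t]$ by $e=t^2\frac{d}{dt}$, $h=2t\frac{d}{dt}$ and $f=-\frac{d}{dt}$. This module is generated by $t$, and the constants form an essential submodule. However, $e$ does not act locally finitely.

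**Superalgebras.** Theorem B also holds for a finite-dimensional Lie superalgebra $\mathfrak g$ and a solvable subalgebra $\mathfrak s\subseteq\mathfrak g_{\bar0}$, with graded modules and even maps. The facts in Section 2 remain true. Over $\mathfrak s$, the complex $X_\bullet$ is the direct sum of its even and odd parts. Choose $Y_{d+1}$ graded, and perform Steps 1 and 2 on each part separately. Step 3 is unchanged.

For basic classical $\mathfrak g$, Section 5 then applies with $\mathfrak s=\mathfrak h$ and $\mathfrak s=\mathfrak b_{\bar0}$. Local finiteness over $\mathfrak b$ and over $\mathfrak b_{\bar0}$ are equivalent, because $U(\mathfrak b)$ is a finitely generated right $U(\mathfrak b_{\bar0})$-module. This recovers [CM1, Theorem 25], the version of Theorem A for these superalgebras.

**Solvability is necessary.** We return to ordinary Lie algebras.

**Proposition 3.** *Let $\mathfrak s$ be any subalgebra of a Lie algebra $\mathfrak g$. The category of finitely generated, locally $\mathfrak s$-finite $\mathfrak g$-modules is extension full in $\mathfrak g\text{-Mod}$ if and only if $\mathfrak s$ is solvable.*

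*Proof.* Sufficiency is Theorem B. Suppose $\mathfrak s$ is not solvable. By Levi's theorem, $\mathfrak s=\mathfrak l\ltimes\mathfrak r$ with $\mathfrak l\neq0$ semisimple. A nonzero semisimple Lie algebra has $H^3(\mathfrak l,\mathbb C)\ne0$ [CE, §21]. Pulling back a nonzero class along $\mathfrak s\to\mathfrak l$ gives $\eta\in\operatorname{Ext}^3_{\mathfrak s}(\mathbb C,\mathbb C)$ with $\eta|_{\mathfrak l}\ne0$.

Shapiro's isomorphism
$$\operatorname{Ext}^3_{\mathfrak g}(\operatorname{Ind}\mathbb C,\mathbb C)\cong\operatorname{Ext}^3_{\mathfrak s}(\mathbb C,\mathbb C)$$
is restriction to $\mathfrak s$ followed by pullback along $\mathbb C\to\operatorname{Ind}\mathbb C$. So the class $\xi$ corresponding to $\eta$ satisfies $\xi|_{\mathfrak l}\ne0$.

Both $\operatorname{Ind}\mathbb C$ and $\mathbb C$ are finitely generated and locally $\mathfrak s$-finite. By Weyl's complete reducibility theorem, every exact sequence of locally $\mathfrak s$-finite modules splits over $\mathfrak l$. Hence $\xi$ is not in the image of $\varphi^3$. ∎
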